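\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
\newcommand\I{{\mathcal I}}
\newcommand\R{{\mathcal R}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Oc{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\ba{{\mathbf a}}
\newcommand\ep{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Bispectral polynomials on a quadratic lattice]
{Classifying bispectral orthogonal polynomials on a quadratic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

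\begin{document}

\begin{abstract}
We determine all infinite sequences of orthogonal polynomials which are eigenfunctions of a difference operator of arbitrary order on a quadratic lattice. Their moment functionals form an explicit list of Geronimus transforms of the Wilson and continuous dual Hahn functionals. We also remove the restrictions on the parameters in Dur\'an's theorem on bispectral dual Hahn polynomials, and prove that for generic parameters the order he found is minimal.
\end{abstract}

\maketitle

\section{Introduction}
Four families of the Askey scheme live on the quadratic lattice $\lambda(x)=x(x+\alpha+\beta+1)$: the Wilson and continuous dual Hahn polynomials and their finite versions, the Racah and dual Hahn polynomials. Each of them diagonalizes a second order difference operator in $x$, and second order equations of this kind are completely understood (\cite{GH}, \cite{VZ}).

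H.L. Krall asked what happens when the order is arbitrary. For differential operators his problem has just been solved by Castillo and Shapiro \cite{CS}. The question for difference operators was put by Askey in 1991 (\cite{BGR}, p.~418). The first examples are due to Dur\'an \cite{Du0} and to Dur\'an and de la Iglesia (\cite{DI1}, \cite{DI2}). On the quadratic lattice, the main result of \cite{Du} (Theorem 5.1 and Corollary 5.2) concerns the Christoffel transforms
\begin{equation}\label{duran}
\prod_{f\in F_1}(\lambda-\lambda(N-f))\prod_{f\in F_2}(\lambda-\lambda(f))\prod_{f\in F_3}(\lambda-\lambda(f-\beta))\,\rho_{\alpha,\beta,N}
\end{equation}
of the dual Hahn measure, the $F_i$ being finite sets of positive integers. Under some restrictions on the parameters, their orthogonal polynomials are eigenfunctions of an operator of order $2g+2$, where
\begin{equation}\label{defg}
g=\sum_i\Big(\sum_{f\in F_i}f-\binom{k_i}{2}\Big),\qquad k_i=\#F_i .
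\end{equation}
Dual Hahn examples with arbitrarily many continuous parameters were added in \cite{Du2}, and Racah examples in \cite{Od}. For related constructions at the Askey--Wilson level see \cite{HI} and \cite{Il}. All these results are sufficient conditions. As far as we know, no classification in arbitrary order was available for this lattice.

In this paper we give that classification. We use the variable $z=x+(\alpha+\beta+1)/2$, in which the polynomials in $\lambda$ are the even polynomials. Let $\nu\in\{3,4\}$ and $\ba=(a_1,\dots,a_\nu)\in\CC^\nu$, with $K=\min_i\re a_i>1$. Write
\begin{equation}\label{defW}
W(z)=\sin(2\pi z)\prod_{i=1}^\nu\Gamma(a_i+z)\Gamma(a_i-z),\qquad
\nu_\zeta=\#\{i:a_i-\zeta\in\ZZ\}.
\end{equation}
On the imaginary axis $zW(z)$ is, up to a constant, the continuous dual Hahn weight ($\nu=3$) or the Wilson weight ($\nu=4$). Let $Z$ be a finite subset of the strip $\Sigma=\{|\re z|<K\}$ whose elements have distinct squares. Let $C$ be a simple upward path in $\Sigma$, equal to the imaginary axis outside a compact set, with $Z$ on its right and the nonzero points of $-Z$ on its left. Consider the functional on even polynomials
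\begin{equation}\label{list}
\langle\mu,f\rangle=\frac1{2\pi i}\int_C f(z)\frac{zW(z)}{p(z)}\,dz+\sum_{\zeta\in Z}M_\zeta f(\zeta),
\qquad p(z)=\prod_{\zeta\in Z}(z^2-\zeta^2)^{m_\zeta}.
\end{equation}
We call it \emph{admissible} if each $\zeta\in Z$ satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $1\le m_\zeta\le\nu_\zeta$ and $M_\zeta=0$, with $m_\zeta=1$ if $\zeta=0$;
\item[(B)] $2\zeta\in\ZZ\setminus\{0\}$, $2\le m_\zeta\le\nu_\zeta$, and $M_\zeta\in\CC$ is arbitrary;
\item[(C)] $2\zeta\in\ZZ\setminus\{0\}$, $\nu_\zeta=1$, $m_\zeta=2$ and $M_\zeta=\Res_{\zeta}(zW/p)$.
\end{enumerate}
Our main result (Theorem \ref{main}) is that \emph{an infinite sequence of orthogonal polynomials consists of eigenfunctions of a nonscalar difference operator if and only if its functional is admissible, up to a constant factor and a dilation of $z$}. Neither positivity nor any relation with a classical family is assumed. The free masses in (B) play the role of the continuous parameters of \cite{HI} and \cite{Du2}.

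We then return to the measures \eqref{duran} (Theorem \ref{chr}). We show that an operator of order at most $2g+2$ exists for all values of the parameters, and also in the Wilson and Racah cases, with four finite sets. For generic parameters no other Christoffel transform is bispectral. In the generic dual Hahn case the order $2g+2$ is minimal and the operators of \cite{Du} span the whole algebra, as guessed in \cite{Du} after Theorem 5.1 (the Charlier analogue of this question is studied in \cite{Du3}).

The proof rests on three ingredients, developed in Section 3.

\medskip\noindent
\textbf{A first order equation.} An eigenoperator forces a first order difference equation on the Stieltjes series of the functional (for such equations see \cite{Mag}). From this equation we define integers $\Delta_j$, $j\ge1$. They obstruct the existence of eigenoperators, and they also bound the number of eigenoperators from below.

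\medskip\noindent
\textbf{A tree.} The singularities of the equation along a class $\omega+\ZZ$ describe a walk in the tree of balls of the field of Laurent series (the tree of \cite{Se}, Chapter II). The numbers $\Delta_j$ can be read from these walks. Following valuations along such classes is a device from the theory of recurrences \cite{vH}.

\medskip\noindent
\textbf{Straightening the walks.} Replacing each walk by a direct one amounts to a rational transformation of the Stieltjes series, and leads to a classical functional. The plan of passing through a first order equation to a classical functional is also followed in \cite{CS} for differential operators, with different local tools.

\medskip
Section 4 computes the walks for transforms of the classical functionals, Section 5 contains the theorems, and two longer lemmas are proved in Section 6.

The classification concerns infinite sequences. Any finite sequence of polynomials of degrees $0,\dots,2r$ in $\lambda$ diagonalizes an operator of order at most $2r$ with prescribed eigenvalues, so for finite families only the order matters. We bound that order for the transforms \eqref{duran} and their Racah analogues, but we do not classify finite families of a given order. Unlike \cite{Du}, we obtain our operators from a dimension count and not from a closed formula.

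\section{Preliminaries}
We write $\NN=\{0,1,2,\dots\}$ and $\PP=\CC[z^2]$. Rational functions are regarded as elements of $\CC((1/z))$, and $\deg$ always means the degree in $z$. We consider operators
\begin{equation}\label{op}
L=\sum_{j=-r}^rh_j(z)T^j,\qquad Tf(z)=f(z+1).
\end{equation}
We say that $L$ is \emph{even} if $h_{-j}(z)=h_j(-z)$ for all $j$. An even operator with $h_r\ne0$ has order $2r$. Let $\A$ be the algebra of operators \eqref{op} with $L\PP\subset\PP$.

\begin{lemma}\label{lA}
An operator \eqref{op} with coefficients in $\CC((1/z))$ belongs to $\A$ if and only if it is even, its coefficients are rational with only simple poles, all in $\frac12\ZZ$, and
\begin{equation}\label{res}
\Res_{k}(h_{l-k}+h_{-l-k})=0,\qquad k\in\tfrac12\ZZ,\ l\in k+\ZZ .
\end{equation}
In that case $(2z)_{2r}h_r$ is a polynomial, and $L$ is determined by $L(z^{2m})$, $0\le m\le2r$.
\end{lemma}

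\begin{proof}
Fix $j$ and write $\prod_{i\ne j}(X-(z+i)^2)=\sum_mc_m(z)X^m$, where $|i|\le r$. Then
$$
h_j(z)\prod_{i\ne j}(j-i)(2z+i+j)=\sum_{m=0}^{2r}c_m(z)L(z^{2m}).
$$
For $L\in\A$ this gives the assertions on the poles and the uniqueness. The operator with coefficients $h_{-j}(-z)$ acts on $\PP$ as $L$ does, so $L$ is even. Finally, $\Res_kLf=\sum_lf(l)\Res_kh_{l-k}$, and this vanishes for all $f\in\PP$ exactly when \eqref{res} holds.
\end{proof}

A linear functional $\mu:\PP\to\CC$ is \emph{regular} if it has orthogonal polynomials $q_n\in\PP$, $n\in\NN$, with $\deg q_n=2n$ and $\langle\mu,q_n^2\rangle\ne0$. For any $\mu$, let $\D_r(\mu)$ be the space of operators $L\in\A$ of order at most $2r$ such that
$$
\deg Lf\le\deg f,\qquad \langle\mu,f_1Lf_2\rangle=\langle\mu,f_2Lf_1\rangle,\qquad f,f_1,f_2\in\PP .
$$
The second condition will be called symmetry. Such an $L$ preserves the space of polynomials of degree at most $2n$ which are orthogonal to all those of degree less than $2n$. Hence the orthogonal polynomials of $\mu$, finitely or infinitely many, are eigenfunctions of $L$. Conversely, if $\mu$ is regular, every operator \eqref{op} having all the $q_n$ as eigenfunctions belongs to $\D_r(\mu)$.

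The Stieltjes series of $\mu$ is the even series $S(z)=\sum_{m\ge0}\langle\mu,z^{2m}\rangle z^{-2m-2}$. If $q\in\PP$ and $qS$ is a polynomial then $q\mu=0$. Thus $S$ is not rational when $\mu$ is regular. We attach to $L$ the operators $L^*=\sum h_j^*T^j$ and $E=L^*S-SL=\sum e_jT^j$, where
$$
h_j^*(z)=\frac{z+j}{z}h_{-j}(z+j),\qquad e_j(z)=h_j^*(z)S(z+j)-h_j(z)S(z).
$$
They are even if $L$ is. With $\Phi(x_1,x_2,x_3)=(x_2,x_1,-x_3)$, the definitions give
\begin{equation}\label{flip}
(z+j)\,(h^*_{-j},h_{-j},e_{-j})(z+j)=z\,\Phi(h_j^*,h_j,e_j)(z).
\end{equation}

\begin{lemma}\label{lE}
Let $L\in\A$. Then $L^*\in\A$, and $L$ is symmetric if and only if $E\in\A$.
\end{lemma}

\begin{proof}
Let $[X,Y]$ be the coefficient of $z^{-1}$ in $zXY$. The coefficient of $z^{-1}$ of a series is invariant under shifts, so $[X,LY]=[L^*X,Y]$. An even series $X$ lies in $\PP$ if and only if $[X,\PP]=0$, and hence $L^*\in\A$. Since $\langle\mu,f\rangle=[S,f]$, we have $\langle\mu,f_1Lf_2-f_2Lf_1\rangle=[Ef_1,f_2]$, which proves the second assertion.
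\end{proof}

\section{The main ingredients}

\subsection{The first order equation}
We call an even series $S\in\CC((1/z))$ \emph{semiclassical} if it is not rational and $S(z+1)\in\CC(z)S+\CC(z)$.

\begin{lemma}\label{lsemi}
Let $\mu$ be regular and $L\in\D_r(\mu)$. If the integers $j$ with $h_j\ne0$ generate $\ZZ$, then the Stieltjes series of $\mu$ is semiclassical.
\end{lemma}

\begin{proof}
By Lemmas \ref{lA} and \ref{lE}, the $e_j$ are rational. If $h_j\ne0$ then $h_j^*\neq0$, so $T^j$ maps the two dimensional $\CC(z)$-space $\CC(z)S+\CC(z)$ into itself, and hence onto itself. The integers with this property form a group.
\end{proof}

In the rest of this section $S$ is semiclassical. For each $j\in\ZZ$ there is a triple of polynomials $v_j=(P_j,Q_j,U_j)$ without a common zero, unique up to a constant, such that
\begin{equation}\label{rel}
P_j(z)S(z+j)=Q_j(z)S(z)+U_j(z).
\end{equation}
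Here $P_jQ_j\ne0$. We normalize so that $v_0=(1,1,0)$ and $v_{-j}(z)=v_j(-z)$. Changing $z$ into $-z-j$ in \eqref{rel} gives
\begin{equation}\label{sig}
v_j(-z-j)=\sigma_j\Phi v_j(z),\qquad\sigma_j=\pm1 .
\end{equation}
So $\deg P_j=\deg Q_j$, and $R_j=Q_j/P_j$ tends to $\pm1$ at infinity. By uniqueness the relations \eqref{rel} are compatible with composition, and in particular $R_{i+j}(z)=R_i(z)R_j(z+i)$. We define the \emph{type} $\nu\in\{3,4\}$ of $S$ by $R_1(\infty)=(-1)^\nu$. Then
\begin{equation}\label{par}
R_j(\infty)=(-1)^{\nu j},\qquad\sigma_j=(-1)^{\nu j-\deg Q_j}.
\end{equation}

Let $\R_r$ be the space of even operators \eqref{op} with rational coefficients for which all the $e_j$ are rational. This means that $h_j=R_jh_j^*$, or equivalently that
\begin{equation}\label{xi}
(h_j^*,h_j,e_j)=\xi_jv_j,\qquad\xi_j\in\CC(z).
\end{equation}
Let $\I_r$ consist of those $L\in\R_r$ with $\deg L(z^{2m})\le2m$ for all $m\in\NN$. If $S$ is the Stieltjes series of $\mu$, Lemma \ref{lE} gives
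\begin{equation}\label{DI}
\D_r(\mu)=\{L\in\I_r: L\in\A,\ E\in\A\}.
\end{equation}

\begin{lemma}\label{ldeg}
If $L\in\I_r$, then $\deg h_j\le(\nu-2)r$ for all $j$.
\end{lemma}

\begin{proof}
Let $D=\max_j\deg h_j$, which we may assume positive. Write $h_j=c_jz^D+\cdots$ and $c(t)=\sum_j c_jt^j\ne0$. The function
$$
\sum_jh_j(z)\big((z+j)^2-z^2\big)^m=\sum_i\binom mi(-z^2)^{m-i}L(z^{2i})
$$
has degree at most $2m$, and its coefficient of $z^{D+m}$ is $2^m\sum_jc_jj^m$. Hence $c$ has a zero of order at least $D$ at $t=1$. Since $c$ has at most $2r$ nonzero roots, $D\le2r$. If $\nu=3$, the identity $h_j=R_jh_j^*$ gives $c_j=(-1)^jc_{-j}$. Then $c(t)=c(-1/t)$ has a zero of the same order at $t=-1$, and $2D\le2r$.
\end{proof}

By a \emph{pair} we mean an ordered couple $(k,l)$ of positive elements of $\frac12\ZZ$ with $k-l\in\ZZ$. The pair is \emph{resonant} if the vectors $v_{l-k}(k)$ and $v_{-l-k}(k)$ of $\CC^3$ are proportional. By \eqref{sig} this condition is symmetric in $k$ and $l$. For $j\ge1$ there are $2j-1$ pairs with $k+l=j$. We denote by $N_j$ the number of them which are not resonant, and put
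\begin{equation}\label{defect}
\Delta_j=\deg Q_j+N_j-\nu j .
\end{equation}

\begin{lemma}\label{lobs}
Let $S$ be the Stieltjes series of $\mu$. If $\D_r(\mu)$ contains an operator of order $2r>0$, then $\Delta_r\le0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lA} to $L^*$, $L$ and $E$. Since $v_r$ vanishes nowhere, $(2z)_{2r}\xi_r$ is a polynomial. Suppose that $\xi_r$ has a pole at $-k$, $0<k<r$, and let $l=r-k$. Then $\xi_{-l-k}$ has a pole at $k$, and \eqref{res} shows that $(k,l)$ is resonant. Counting $z=0$, the function $\xi_r$ has therefore at most $2r-N_r$ poles, all simple. So $\deg h_r\ge\deg Q_r-2r+N_r$, and Lemma \ref{ldeg} finishes the proof.
\end{proof}

The following converse is proved in Section \ref{sproofs}.

\begin{lemma}\label{lcount}
Let $S$ be the Stieltjes series of $\mu$. For every $r\ge0$,
$$
\dim\D_r(\mu)\ge r+1-\sum_{j=1}^r\lceil\Delta_j/2\rceil .
$$
\end{lemma}

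\subsection{Walks in a tree}
Let $\Oc=\CC[[\ep]]$. A \emph{ball} of $\CC((\ep))$ is a set $c+\ep^m\Oc$, $m\in\ZZ$. Its \emph{children} are the balls $c+t\ep^m+\ep^{m+1}\Oc$, $t\in\CC$. Joining each ball to its children we get a tree, whose distance we denote by $\dist$. The path between two balls goes up to the smallest ball containing both, and then down. Invertible affine maps of $\CC((\ep))$ preserve this structure.

For a class $\Lambda\in\CC/\ZZ$, let $V_\Lambda$ be the set of sequences $(s_\omega)_{\omega\in\Lambda}$ in $\CC((\ep))$ such that
$$
P_j(\omega+\ep)s_{\omega+j}=Q_j(\omega+\ep)s_\omega+U_j(\omega+\ep),\qquad \omega\in\Lambda,\ j\in\ZZ .
$$
Each coordinate $s_\omega$ identifies $V_\Lambda$ with $\CC((\ep))$, and two such identifications differ by an affine map. So $V_\Lambda$ has a well defined tree of balls. The \emph{balls of $S$} are
$$
B_\omega=\{s\in V_\Lambda:s_\omega\in\Oc\},\qquad\omega\in\Lambda .
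$$
In the coordinate $s_\omega$ we have $B_\omega=\Oc$ and $B_{\omega+j}=-U_j/Q_j+(P_j/Q_j)\Oc$, the polynomials being evaluated at $\omega+\ep$. The smallest ball containing both is $Q_j^{-1}\Oc$. It lies $\ord_\omega Q_j$ steps above $B_\omega$ and $\ord_\omega P_j$ steps above $B_{\omega+j}$. Therefore
\begin{equation}\label{length}
2\deg Q_j=\sum_{\omega\in\CC}\dist(B_\omega,B_{\omega+j}).
\end{equation}
In particular $B_\omega=B_{\omega+1}$ for all but finitely many $\omega\in\CC$. We write $B_\Lambda^\pm$ for the value of $B_\omega$, $\omega\in\Lambda$, as $\re\omega\to\pm\infty$. The path from $B_\Lambda^-$ to $B_\Lambda^+$ will be called the \emph{segment} of $\Lambda$, and its length denoted by $\ell_\Lambda$. Splitting each class into $j$ progressions of step $j$, we get for $j\geq1$
\begin{equation}\label{tri}
2\deg Q_j\ge j\sum_\Lambda\ell_\Lambda,\quad\text{with equality only if every $B_\omega$ lies on its segment.}
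\end{equation}

Since $v_{-j}(z)=v_j(-z)$, the formula $\bar s_\omega(\ep)=s_{-\omega}(-\ep)$ defines a \emph{conjugation} $V_\Lambda\to V_{-\Lambda}$. It is an isomorphism of trees which maps $B_\omega$ to $B_{-\omega}$ and $B^\pm_\Lambda$ to $B^\mp_{-\Lambda}$.

\begin{lemma}\label{lreso}
A pair $(k,l)$ is resonant if and only if the balls $B=B_k$ and $B'=B_l$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $B$ meets neither $B'$ nor $\overline{B'}$;
\item[(b)] one of the two balls has a child containing both the other ball and its conjugate;
\item[(c)] $B=B'$, and every child of $B$ is self-conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P,Q,U)=v_{l-k}(k)$. By the description preceding \eqref{length} there are four cases. If $P=Q=0$, the balls $B_k$ and $B_l$ are disjoint. If $P=0\ne Q$, then $B_l$ lies in the child of $B_k$ where $s_k(0)=-U/Q$. If $Q=0\ne P$, then $B_k$ lies in the child of $B_l$ where $s_l(0)=U/P$. If $PQ\ne0$, then $B_k=B_l$, and $Ps_l(0)=Qs_k(0)+U$ on this ball. In each case these data determine $(P,Q,U)$ up to a factor. The same holds with $-l$ in place of $l$. Comparing the two, and using $B_{-l}=\overline{B_l}$ and $s_{-l}(0)=\bar s_l(0)$, we obtain (a) in the first case, (b) in the next two, and (c) in the last.
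\end{proof}

\subsection{Straightening the walks}
Let $p\ne0$ and $u$ be even rational functions. Then $S'=(S-u)/p$ is semiclassical, of the same type as $S$. The substitution $s'_\omega=(s_\omega-u(\omega+\ep))/p(\omega+\ep)$ identifies the sets $V_\Lambda$ of the two series, compatibly with conjugation. The balls of $S'$ become
\begin{equation}\label{gauge}
B'_\omega=\{s:s_\omega\in u(\omega+\ep)+p(\omega+\ep)\Oc\}.
\end{equation}
Conversely, take any balls $B'_\omega$ such that $\overline{B'_\omega}=B'_{-\omega}$, and $B'_\omega=B_\omega$ for all but finitely many $\omega$. Assume also that $B'_0=\{s_0\in c+\ep^{2m}\Oc\}$ for an even series $c$ and an integer $m$. Then \eqref{gauge} holds for suitable $p$ and $u$. Indeed, the radii prescribe the zeros and poles of $p$, and the centers prescribe finitely many Laurent coefficients of $u$ at finitely many points, both as functions of $z^2$.

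We write $\omega\succ0$ if $\re\omega>0$, or if $\re\omega=0$ and $\operatorname{Im}\omega>0$.

\begin{lemma}\label{lred}
Assume that $\deg Q_r\le\nu r$ for some $r\ge1$. Then there are even rational functions $p\ne0$ and $u$, and $\ba\in\CC^\nu$, such that $X=(S-u)/p$ satisfies
\begin{equation}\label{pearson}
\phi(-z-1)X(z+1)-\phi(z)X(z)\in\CC[z],\qquad\phi(z)=\prod_{i=1}^\nu(z+a_i).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tri}, $\ell=\sum_\Lambda\ell_\Lambda\le2\nu$. For $\omega\in\Lambda$ put $B'_\omega=B_\Lambda^+$ if $\omega\succ0$, and $B'_\omega=B_\Lambda^-$ if $-\omega\succ0$. It remains to choose $B'_0$.

If $\ell=2\nu$, then \eqref{tri} shows that $B_0$ lies on its segment. We take $B'_0=B_0$, so that $\sum_\omega\dist(B'_\omega,B'_{\omega+1})=2\nu$.

If $\ell<2\nu$, let $J$ be the smallest ball containing $B_\ZZ^+$ and $B_\ZZ^-$. It lies on the segment and is self-conjugate. In the coordinate $s_0$ it thus has the form $c+\ep^m\Oc$ with $c$ even. We take $B'_0=c+\ep^{2\lfloor m/2\rfloor}\Oc$, so that $\sum_\omega\dist(B'_\omega,B'_{\omega+1})\le\ell+2\le2\nu+1$.

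In both cases the series $X$ with balls $B'_\omega$ has $\deg Q_1\le\nu$, by \eqref{length}. Multiply its relation \eqref{rel} for $j=1$ by $(2z+1)^{\nu-\deg Q_1}$ and by a constant. By \eqref{sig}, we find that $\pm\phi(-z-1)X(z+1)-\phi(z)X(z)$ is a polynomial, with $\phi$ monic of degree $\nu$. The sign is $+$ because $R_1(\infty)=(-1)^\nu$.
\end{proof}

\section{The Wilson and continuous dual Hahn functionals and their transforms}
Let $\ba$, $K$, $W$ and $\Sigma$ be as in the Introduction, and write $|\ba|=\sum_i a_i$. The function $W$ is odd, is holomorphic in $\Sigma$, and decays exponentially there. We define
$$
\langle\rho_\ba,f\rangle=\frac1{2\pi i}\int_{i\RR}f(z)zW(z)\,dz,
$$
and denote its Stieltjes series by $S_\ba$. We use the following classical facts (\cite{Wi}; \cite{KLS}, Sections 9.1--9.3 and 9.6). The functional $\rho_\ba$ is regular, and $\hat\rho_\ba=\rho_\ba/\langle\rho_\ba,1\rangle$ is given by
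\begin{equation}\label{mom}
\langle\hat\rho_\ba,(a_1+z)_m(a_1-z)_m\rangle=\frac{\prod_{i=2}^\nu(a_1+a_i)_m}{(|\ba|)_m^{\nu-3}},\qquad m\in\NN .
\end{equation}
This formula defines $\hat\rho_\ba$ for all $\ba\in\CC^\nu$, provided that $|\ba|\notin-\NN$ when $\nu=4$. The functional $\hat\rho_\ba$ is regular if $a_i+a_j\notin-\NN$ for $i\ne j$. When some $a_i+a_j=-N$ it specializes to the normalized dual Hahn or Racah measure. In particular $\rho_{\alpha,\beta,N}$ corresponds to
\begin{equation}\label{dict}
\ba=\Big(-N-\frac{\alpha+\beta+1}2,\ \frac{\alpha+\beta+1}2,\ \frac{\alpha-\beta+1}2\Big).
\end{equation}

For $\re z>0$ put
$$
G(z)=\frac1{2\pi i}\int_{i\RR}\frac{W(t)}{z-t}\,dt .
$$
Moving the contour, $G$ extends holomorphically to $\re z>-K$. Cauchy's formula gives $G(z)-G(-z)=W(z)$ in $\Sigma$, and this identity extends $G$ meromorphically to $\CC$.

\begin{lemma}\label{lpear}
The series $S_\ba$ and the functions $G(z)$ and $G(-z)$ satisfy \eqref{pearson}, with the same polynomial on the right.
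\end{lemma}

\begin{proof}
We have $\phi(-t-1)W(t+1)=\phi(t)W(t)$. Shifting the contour by $1$ in the integral for $G(z+1)$, we see that $\phi(-z-1)G(z+1)-\phi(z)G(z)$ is the polynomial
$$
\frac1{2\pi i}\int_{i\RR}\frac{(\phi(-z-1)-\phi(-t-1))W(t+1)-(\phi(z)-\phi(t))W(t)}{z-t}\,dt .
$$
The series $S_\ba$ is obtained from the integral for $G$ by expanding $1/(z-t)$ in powers of $1/z$ and integrating termwise, so the same computation applies to it. Finally $G(-z)=G(z)-W(z)$, and $W$ solves the homogeneous equation.
\end{proof}

We say that a series is in \emph{normal form} if it is written as
\begin{equation}\label{normal}
S=(S_\ba-u)/p,
\end{equation}
where $K>1$, the functions $p\ne0$ and $u$ are even and rational, and the zeros and poles of $p$ and the poles of $u$ lie in $\Sigma$. Such a series is semiclassical of type $\nu$.

\begin{lemma}\label{lnormal}
Under the hypothesis of Lemma \ref{lred}, $S$ can be put in normal form.
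\end{lemma}

\begin{proof}
Take $X$ and $\ba$ from Lemma \ref{lred}. Multiplying \eqref{pearson} by $(z-a_i)(z+a_i+1)$ shows that $(z^2-a_i^2)X$ satisfies \eqref{pearson} with $a_i+1$ in place of $a_i$. Choose a large integer $K_0$, and repeat this step until $K_0\le\re a_i<K_0+1$ for all $i$. The zeros of the factors so introduced lie in $|\re z|<K_0$, and so do the zeros and poles of the original $p$ and the poles of the original $u$. Removing the polynomial part of the resulting series preserves \eqref{pearson}. It leaves an even solution of degree at most $-2$, which is nonzero because $S$ is not rational.

It is now enough to see that such a solution is a multiple of $S_\ba$. Otherwise, since $\deg S_\ba=-2$, there would be an even solution $z^{-2m}+\cdots$ with $m\ge2$. The left hand side of \eqref{pearson} would then have leading term $-2z^{3-2m}$ if $\nu=3$, and $(4-2|\ba|-2m)z^{3-2m}\ne0$ if $\nu=4$. It could not be a polynomial.
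\end{proof}

We now compute the balls of a series in normal form. The number $\nu_\omega$ of \eqref{defW} depends only on the class $\Lambda$ of $\omega$, and we also write it $\nu_\Lambda$. Put $\kappa=1$ if $\Lambda\subset\frac12\ZZ$ and $\kappa=0$ otherwise, so that $\ord_\omega W=\kappa$ for $\omega\in\Sigma$. By Lemma \ref{lpear}, the formula
$$
p(z)s_\omega+u(z)=\frac{G(z)+G(-z)}2+\frac\tau2W(z),\qquad z=\omega+\ep,
$$
defines a coordinate $\tau\in\CC((\ep))$ on $V_\Lambda$ which does not depend on $\omega\in\Lambda$. We use it from now on. Conjugation becomes $\bar\tau(\ep)=-\tau(-\ep)$, and
\begin{align}
\label{ballin}
B_\omega&=1+2\,\frac{u-G}{W}(\omega+\ep)+\ep^{\ord_\omega p-\kappa}\Oc,&&\omega\in\Sigma,\\
\label{ballout}
B_\omega&=1+\ep^{m-\kappa}\Oc,\quad m=\#\{i:\omega-a_i\in\NN\},&&\re\omega\ge K .
\end{align}
In particular
\begin{equation}\label{ends}
B_\Lambda^+=1+\ep^{\nu_\Lambda-\kappa}\Oc,\qquad B_\Lambda^-=-1+\ep^{\nu_{-\Lambda}-\kappa}\Oc .
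\end{equation}
For $\zeta\ne0$ we call $B_\zeta$ \emph{standard} if it has one of the forms
\begin{enumerate}
\item[(A$'$)] $1+\ep^{m-\kappa}\Oc$, with $0\le m\le\nu_\zeta$;
\item[(B$'$)] $1+c\,\ep^{m-2}+\ep^{m-1}\Oc$, with $\kappa=1$, $2\le m\le\nu_\zeta$ and $c\in\CC$;
\item[(C$'$)] $\ep\Oc$, with $\kappa=1$ and $\nu_\zeta=1$.
\end{enumerate}
We call $B_0$ standard if $B_0=\ep^{-1}\Oc$, or if $\nu_0\ge1$ and $B_0=\ep\Oc$.

\begin{lemma}\label{lcrit}
Let the Stieltjes series of $\mu$ be in normal form. Then some $\D_r(\mu)$ contains a nonscalar operator if and only if, for every $\omega\in\CC$, at least one of the balls $B_\omega$, $B_{-\omega}$ is standard.
\end{lemma}

\begin{proof}
We compute $\Delta_j$ for large $j$. Let $t_\omega=t_{-\omega}$ be the distance from $B_\omega$ to its segment. If $\kappa=1$, put $\chi(B)=1$ when $B$ and $B'=B_\Lambda^+$ satisfy one of the conditions of Lemma \ref{lreso}, and $\chi(B)=0$ when they do not. If $\kappa=0$, put $\chi=0$. For $\omega\succ0$ define
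$$
c_\omega=t_\omega+\chi(B^+_\Lambda)-\chi(B_\omega).
$$
We claim that $c_\omega\ge0$, with equality exactly when $B_\omega$ or $B_{-\omega}$ is standard. By \eqref{ends} there are four cases.

(i) $\kappa=0$. The segment consists of the balls $1+\ep^m\Oc$, $0\le m\le\nu_\Lambda$, and $-1+\ep^m\Oc$, $0\le m\le\nu_{-\Lambda}$. Here $\ell_\Lambda=\nu_\Lambda+\nu_{-\Lambda}$ and $c_\omega=t_\omega$.

(ii) $\kappa=1$, $\nu_\Lambda=0$. The segment is the single ball $\ep^{-1}\Oc$, all of whose children are self-conjugate. So $\chi(B^+_\Lambda)=1$ and $c_\omega\ge t_\omega$. Thus $c_\omega=0$ exactly for $B_\omega=\ep^{-1}\Oc$.

(iii) $\kappa=1$, $\nu_\Lambda=1$. The segment is the single ball $\Oc$, whose only self-conjugate child is $\ep\Oc$. So $\chi(\Oc)=0$. By (b), the neighbours of $\Oc$ with $\chi=1$ are $\ep^{-1}\Oc$ and $\ep\Oc$. Thus $c_\omega\ge0$, with equality exactly for these three balls.

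(iv) $\kappa=1$, $\nu_\Lambda\ge2$. The segment consists of the balls $\pm1+\ep^m\Oc$, $0\le m\le\nu_\Lambda-1$, and $\ell_\Lambda=2\nu_\Lambda-2$. Each of them lies in $\Oc$ and contains $B^+_\Lambda$ or $B_\Lambda^-$, and these two balls lie in different children of $\Oc$. So $\chi=0$ on the segment. The balls at distance one from it are of three kinds. The ball $\ep^{-1}\Oc$ has $\chi=1$ by (b). The children of interior vertices which are not on the segment have $\chi=1$ by (a). The children of $B_\Lambda^\pm$ have $\chi=0$. Thus $c_\omega\ge0$, with equality exactly for the balls (A$'$), (B$'$) and their conjugates.

This proves the claim. Now put $o_0=\min(1,\nu_0)$, $o_1=\min(1,\nu_{1/2})$ and $c_0=t_0-o_0$. Then also $c_0\ge0$, with equality exactly when $B_0$ is standard. This is clear if $\nu_0=0$. If $\nu_0\ge1$, the vertex of the segment nearest to the self-conjugate ball $B_0$ is self-conjugate, so it is $\Oc$. By \eqref{ballin}, $B_0\ne\Oc$, because $\ord_0p$ is even. Finally, the self-conjugate neighbours of $\Oc$ are $\ep^{-1}\Oc$ and $\ep\Oc$.

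Choose $M$ such that $B_\omega=B_\Lambda^\pm$ whenever $\pm\re\omega>M$, and let $j>2M$. A progression of step $j$ has at most one point in $|\re\omega|\le M$. The four cases give $\sum_\Lambda\ell_\Lambda=2(\nu-o_0-o_1)$, so by \eqref{length}
$$
\deg Q_j=j(\nu-o_0-o_1)+t_0+2\sum_{\omega\succ0}t_\omega .
$$
Of the pairs with $k+l=j$, there are $j-1$ in the class $\ZZ$ and $j$ in the class $\frac12+\ZZ$. In each of them one of $B_k$, $B_l$ equals $B_\Lambda^+$. Hence
$$
N_j=(j-1)o_0+jo_1+2\sum_{\omega\succ0}\big(\chi(B_\Lambda^+)-\chi(B_\omega)\big).
$$
Therefore $\Delta_j=\Delta:=c_0+2\sum_{\omega\succ0}c_\omega\ge0$ for all $j>2M$, and the condition in the statement says that $\Delta=0$.

If $\Delta=0$, Lemma \ref{lcount} gives $\dim\D_r(\mu)\to\infty$. Conversely, a nonscalar $L\in\D_r(\mu)$ has positive order. Its powers have arbitrarily large order, and Lemma \ref{lobs} applied to them gives $\Delta\le0$.
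\end{proof}

\section{Bispectral polynomials on a quadratic lattice}
We can now prove the classification.

\begin{theorem}\label{main}
Let $\mu$ be a regular functional on $\CC[z^2]$, with orthogonal polynomials $(q_n)_{n\ge0}$. The following are equivalent.

\noindent(1) The $q_n$ are eigenfunctions of a nonscalar difference operator \eqref{op}.

\noindent(2) For some positive integer $d$, the functional $f\mapsto\langle\mu,f(z/d)\rangle$ is a constant multiple of a functional \eqref{list}, with $\nu=3$ or $\nu=4$, in which every $\zeta\in Z$ satisfies (A), (B) or (C).
\end{theorem}

\begin{proof}
We first find the balls of an admissible functional $\mu$. Since $p\mu=\rho_\ba$, its Stieltjes series has the normal form \eqref{normal}, with the polynomial
$$
u(z)=-\Big\langle\mu,\frac{p(z)-p(t)}{z^2-t^2}\Big\rangle ,
$$
where $\mu$ acts on $t$. Let $\zeta\in Z$, $\zeta\ne0$. For $z$ near $\zeta$, the point $z$ is on the right of $C$ and $-z$ is on the left. Since $W$ is odd,
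$$
\frac1{2\pi i}\int_C\frac{tW(t)}{z^2-t^2}\,dt=\frac1{4\pi i}\int_C\Big(\frac{W(t)}{z-t}+\frac{W(t)}{-z-t}\Big)dt=G(z).
$$
It follows that $u-G+M_\zeta p/(z^2-\zeta^2)$ is $p$ times a function holomorphic at $\zeta$. By \eqref{ballin},
\begin{equation}\label{mass}
B_\zeta=1-\frac{2M_\zeta\,p(z)}{(z^2-\zeta^2)W(z)}+\ep^{m_\zeta-\kappa}\Oc,\qquad z=\zeta+\ep .
\end{equation}
In case (A) this is the ball (A$'$) with $m=m_\zeta$. In case (B) it runs over all the balls (B$'$) with $m=m_\zeta$ as $M_\zeta$ runs over $\CC$. In case (C) the fraction equals $1$ at $\ep=0$, and we get the ball (C$'$).

If $0\in Z$, then $u(0)=-\frac1{2\pi i}\int_CW(t)\,dt/t=G(0)$. So the even function $2u(z)-G(z)-G(-z)$ vanishes at $0$, and \eqref{ballin} gives $B_0=\ep\Oc$. At the points of $\Sigma$ where $p\ne0$ the ball is $\ep^{-\kappa}\Oc$, which is standard. The balls \eqref{ballout} are standard as well.

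(2)$\Rightarrow$(1). By what we have just seen and Lemma \ref{lcrit}, the polynomials $q_n(dz)$ are eigenfunctions of a nonscalar operator $\sum h_j(z)T^j$. Then the $q_n$ are eigenfunctions of $\sum h_j(z/d)T^{dj}$.

(1)$\Rightarrow$(2). The operator belongs to some $\D_r(\mu)$ and has positive order. Let $d$ be the greatest common divisor of the $j$ with $h_j\ne0$. Replacing $q_n(z)$ by $q_n(dz)$, we may assume $d=1$. By Lemmas \ref{lsemi}, \ref{lobs} and \ref{lnormal}, the Stieltjes series has a normal form \eqref{normal}. By Lemma \ref{lcrit}, one of $B_{\omega}$, $B_{-\omega}$ is standard for each $\omega$. In particular $B_\omega\subset\ep^{-\kappa}\Oc$ for all $\omega$. By \eqref{ballin}, $p$ and $u$ have no poles in $\Sigma$, so they are polynomials. Multiplying $\mu$ by a constant, we make $p$ monic.

From each couple $\pm\omega$ of zeros of $p$ choose a point $\zeta$ with $B_\zeta$ standard, and let $Z$ be the set of these points. Write $p=\prod_{\zeta\in Z}(z^2-\zeta^2)^{m_\zeta}$. Comparing radii in \eqref{ballin} and using \eqref{mass}, we can choose masses $M_\zeta$ for which the functional \eqref{list} is admissible and has the same ball as $\mu$ at every $\zeta\in Z$. If $\tilde S=(S_\ba-\tilde u)/p$ is its Stieltjes series, then \eqref{ballin} and evenness show that $p$ divides $u-\tilde u$. Thus $S-\tilde S$ is a polynomial. As it has negative degree, $S=\tilde S$.
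\end{proof}

As an example, take $\ba=(\frac32,\frac32,\frac32)$ and $p=(z^2-\frac14)^3$, and consider
$$
\langle\mu,f\rangle=2\pi\int_0^\infty f(ix)\frac{x\sinh\pi x}{\cosh^2\pi x}\,dx+Mf(\tfrac12)+M'f'(\tfrac12).
$$
Up to a constant, the first term is the integral in \eqref{list} for $Z=\{\frac12\}$. Passing to the contour for $Z=\{-\frac12\}$ adds the residue terms $-4f(\frac12)-2f'(\frac12)$. By (B), $\mu$ is therefore bispectral for $M'=0$ and for $M'=-2$, whatever $M$ is. In general $B_{1/2}=1+M'+c\,\ep+\ep^2\Oc$ for some $c$, so Lemma \ref{lcrit} excludes all other values of $M'$.

\medskip
We turn to Christoffel transforms. For a tuple $\F=(F_1,\dots,F_\nu)$ of finite subsets of $\NN$, define $g$ by \eqref{defg} and put
$$
\rho_\ba^\F=q_\F\,\hat\rho_\ba,\qquad q_\F(z)=\prod_{i=1}^\nu\prod_{f\in F_i}\big(z^2-(a_i+f)^2\big).
$$
For the parameters \eqref{dict} this is the measure \eqref{duran}, up to normalization. We call $\ba$ \emph{generic} if none of the numbers $|\ba|$, $2a_i$ and $a_i\pm a_j$ ($i\ne j$) is an integer.

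For the minimality of the order we need some notation in the case $\nu=3$. Put $b_i=|\ba|-a_i$. For $\{i,l,m\}=\{1,2,3\}$, the monic orthogonal polynomials of $\hat\rho_\ba$ are
\begin{equation}\label{cdh}
p_n(z)=(b_l)_n(b_m)_n\;{}_3F_2(-n,a_i+z,a_i-z;b_l,b_m;1).
\end{equation}
Thus $p_n(a_i+f)=(b_l)_n(b_m)_nY_{i,f}(n)$, where
$$
Y_{i,f}(n)={}_3F_2(-f,2a_i+f,-n;b_l,b_m;1)
$$
is a polynomial in $n$. With $k=k_1+k_2+k_3$, consider the columns and the determinant
$$
w_j(n)=\Big(\frac{Y_{i,f}(n+j)}{(n+b_i)_j}\Big)_{1\le i\le3,\ f\in F_i},\qquad
\Omega(n)=\det(w_0(n),\dots,w_{k-1}(n)).
$$
The next lemma is proved in Section \ref{sproofs}.

\begin{lemma}\label{lzeros}
There is a generic $\ba\in\CC^3$ for which $\Omega\not\equiv0$ and $\Omega$ has $g$ distinct zeros $n_0$ satisfying $\Omega(n_0\pm1)\ne0$ and $n_0+b_i+j\ne0$ for $1\le i\le3$ and all integers $|j|\le k$.
\end{lemma}

\begin{theorem}\label{chr}
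Let $\nu\in\{3,4\}$ and $\ba\in\CC^\nu$, with $|\ba|\notin-\NN$ if $\nu=4$.

\noindent(1) For every $r$, $\dim\D_r(\rho_\ba^\F)\ge r+1-g$. In particular the orthogonal polynomials of $\rho_\ba^\F$, finitely or infinitely many, are eigenfunctions of a nonscalar operator of order at most $2g+2$.

\noindent(2) Let $\ba$ be generic and $q\in\PP$ monic. If some $\D_r(q\hat\rho_\ba)$ contains a nonscalar operator, then $q=q_\F$ for some $\F$.

\noindent(3) Let $\nu=3$. For each $r$ we have $\dim\D_r(\rho_\ba^\F)=\max(1,r+1-g)$ for all $\ba$ outside a proper algebraic subset of $\CC^3$.
\end{theorem}

\begin{proof}
Let $\ba$ be generic. Then $\hat\rho_\ba$ is regular. Its Stieltjes series satisfies \eqref{pearson}, by Lemma \ref{lpear} and the rationality of \eqref{mom} in $\ba$. Since $\phi(z)$ and $\phi(-z-1)$ are coprime, we may take $Q_1=\phi(z)$ and $P_1=\phi(-z-1)$. So the balls of $\hat\rho_\ba$ are constant along every class other than the $2\nu$ classes $\pm a_i+\ZZ$. In $a_i+\ZZ$, the ball $B^+$ is a child of $B^-$. There $B_\omega=B^+$ if $\omega\in a_i+\NN$, and $B_\omega=B^-$ otherwise.

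Multiplying the functional by $q$ changes $S$ into $qS$ plus a polynomial. By \eqref{gauge}, this moves each $B_\omega$ up by $\ord_\omega q$ steps.

(2) Here $\sum_\Lambda\ell_\Lambda=2\nu$. By Lemma \ref{lobs} and \eqref{tri}, all the balls of $q\hat\rho_\ba$ lie on their segments. Hence the zeros of $q$ are simple and belong to the sets $\pm(a_i+\NN)$.

(1) Assume first that $\ba$ is generic and $K>1$. All the balls of $\rho_\ba^\F$ at points of $\frac12\ZZ$ equal $\ep^{-1}\Oc$. So every pair is resonant, by Lemma \ref{lreso}(c), and $N_j=0$. Along a progression of step $j$ in $a_i+\ZZ$, the balls start at $B^-$ and end at $B^+$. A step back from $B^+$ to $B^-$ corresponds to an $f\in F_i$ with $f-j\in\NN\setminus F_i$. If $g_j$ is the number of such couples $(i,f)$, then \eqref{length} gives $\deg Q_j=\nu j+2g_j$, that is, $\Delta_j=2g_j$. Since $\sum_{j\ge1}g_j=g$, Lemma \ref{lcount} gives the bound.

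By Lemma \ref{lA}, the operators in $\A$ of order at most $2r$ which do not raise degrees form a finite dimensional space. In it, $\D_r(\rho_\ba^\F)$ is defined by linear equations whose coefficients are rational in $\ba$, without poles in the range considered. Hence each condition $\dim\D_r(\rho_\ba^\F)\ge m$ defines an algebraic set. The parameters already treated are Zariski dense, so the bound holds for all $\ba$.

(3) By (1) and the last paragraph, it suffices to prove the upper bound for one $\ba$. Take the one in Lemma \ref{lzeros}. For large integers $n$ we have $\Omega(n)\ne0$. Then there is a unique monic $q_n=z^{2n}+\psi(n)z^{2n-2}+\cdots$ orthogonal to all lower degrees. By Christoffel's argument, $q_\F q_n$ is the combination $p_{n+k}+d_{k-1}p_{n+k-1}+\dots+d_0p_n$ which vanishes at the points $a_i+f$. If $k\geq1$, Cramer's rule gives
$$
d_{k-1}=-\frac{\tilde\Omega(n)}{\Omega(n)}\prod_{i=1}^3(n+b_i+k-1),\qquad
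\tilde\Omega=\det(w_0,\dots,w_{k-2},w_k).
$$
By \eqref{cdh}, $\psi(n)-d_{k-1}$ is a polynomial in $n$.

Let $n_0$ be one of the zeros in Lemma \ref{lzeros}. Up to nonzero row factors, $w_j(n_0\pm1)$ is $w_{j\pm1}(n_0)$. Since $\Omega(n_0-1)\ne0$, the columns $w_0,\dots,w_{k-2}$ are independent at $n_0$. If $\tilde\Omega(n_0)=0$, their span would contain both $w_{k-1}$ and $w_k$, and then $\Omega(n_0+1)=0$. So the rational function $\psi$ has at least $g$ distinct poles. (This is trivial if $k=0$, as then $g=0$.)

Let $L\in\D_r(\rho_\ba^\F)$, and expand
$$
L(z^{2n})=z^{2n}\sum_jh_j(z)(1+j/z)^{2n}=\Theta(n)z^{2n}+\Theta_1(n)z^{2n-2}+\cdots .
$$
Here $\Theta$ and $\Theta_1$ are polynomials, and $\deg\Theta\le r$ by Lemma \ref{ldeg}. For large $n$ we have $Lq_n=\Theta(n)q_n$, whence
$$
(\Theta(n)-\Theta(n-1))\psi(n)=\Theta_1(n).
$$
So $\Theta(n)-\Theta(n-1)$ vanishes at $g$ fixed points, and $\Theta$ lies in a space of dimension $\max(1,r+1-g)$. The linear map $L\mapsto\Theta$ is injective. Indeed, if $\Theta=0$ then $L$ annihilates $2r+1$ polynomials of distinct degrees, whose Casorati determinant is nonzero, and so $L=0$.
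\end{proof}

Taking $r=g$ in (3), we see that the order $2g+2$ in \cite{Du} is minimal outside a proper algebraic set of parameters. The construction described after Theorem 5.1 of \cite{Du} gives an operator of each even order from $2g+2$ on. By (3), outside a countable union of proper algebraic sets, these operators and the identity span all the eigenoperators. We have not proved the analogue of (3) for $\nu=4$.

\section{Proofs of the Lemmas}\label{sproofs}

\begin{proof}[Proof of Lemma \ref{lcount}]
Put $\eta_j=z\xi_j$, with $\xi_j$ as in \eqref{xi}. By \eqref{sig}, giving an operator in $\R_r$ is the same as giving rational functions $\eta_0,\dots,\eta_r$ with
\begin{equation}\label{eta}
\eta_j(-z-j)=-\sigma_j\eta_j(z).
\end{equation}
We treat separately the conditions in \eqref{DI} at finite points and at infinity, and then count dimensions.

\emph{Step 1: finite points.} Let $\Pi$ be the set of resonant pairs $(k,l)$ with $k\le l$ and $k+l\le r$. For each $(k,l)\in\Pi$ we allow $\eta_{k+l}$ to have simple poles at $-k$ and $-l$, and $\eta_{l-k}$ to have simple poles at $k$ and $-l$. Let $\Pc\subset\R_r$ be the subspace where the $\eta_j$ have no other poles. If $\gamma_j$ is the number of pairs in $\Pi$ with $l-k=j$, the number of poles allowed to $\eta_j$ is
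\begin{equation}\label{npoles}
2\gamma_0\quad(j=0),\qquad 2j-1-N_j+2\gamma_j\quad(1\le j\le r).
\end{equation}
The set of these poles is invariant under $z\mapsto-z-j$, and contains neither $0$ nor $-j$.

Let $L\in\Pc$, and write $y(k,l)=\Res_k(\xi_{l-k}v_{l-k})\in\CC^3$. By Lemma \ref{lA}, $L$ and $E$ belong to $\A$ provided that
$$
y(k,l)+y(k,-l)=0,\qquad k\in\tfrac12\ZZ,\ l\in k+\ZZ .
$$
Evenness gives $y(-k,-l)=-y(k,l)$. This settles the case $k=0$, and lets us assume $k>0$ and $l\ge0$. For $l=0$ the residue vanishes. For $l>0$, \eqref{flip} shows that the equations for $(k,l)$ and $(l,k)$ are equivalent, so we may assume $k\le l$. If $(k,l)\notin\Pi$, both residues vanish. If $(k,l)\in\Pi$, both lie on one fixed line of $\CC^3$, by resonance, and the equation is a single linear condition. Therefore
\begin{equation}\label{codim}
\dim\D_r(\mu)\ge\dim(\Pc\cap\I_r)-\sum_{j=0}^r\gamma_j .
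\end{equation}

\emph{Step 2: infinity.} Let $h$ be the coefficient of $T^j$ of an operator in $\R_j$. We claim that it is the coefficient of $T^j$ of an operator in $\I_j$ if and only if $\deg h\le(\nu-2)j$. Necessity is Lemma \ref{ldeg}, and the case $j=0$ is clear.

For sufficiency write $L^\dagger=\sum_iR_ih_i^*T^i$. Since $R_{i+j}(z)=R_i(z)R_j(z+i)$, the map $\dagger$ reverses products. It fixes the rational functions, and $\R_j$ consists of the even operators of order at most $2j$ which it fixes. Put
$$
H=b(z)(T-1)+b(-z)(T^{-1}-1),\qquad b(z)=z^{-1}Q_1(z)(2z+1)^{\nu-1-\deg Q_1}.
$$
Then $H\in\R_1$, by \eqref{par} and \eqref{eta}. We have $\deg b=\nu-2\le2$ and $\deg(b(z)-b(-z))\le1$. Taylor expansion shows that $H$ does not raise the degree of any rational function.

The coefficient of $T^j$ in $H^j$ is $b(z)\cdots b(z+j-1)$, of degree $(\nu-2)j$. The quotient of $h$ by it has degree at most $0$. Write this quotient as $u_0(z)+u_1(z)(z+j)^2$, where $u_1$ is its odd part divided by $2jz$. Then $u_0$ and $u_1$ are even, $\deg u_0\le0$ and $\deg u_1\le-2$. The even operators
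$$
X=u_0H^j+u_1H^jz^2,\qquad X^\dagger=H^ju_0+z^2H^ju_1
$$
do not raise degrees. The coefficient of $T^j$ is $h$ in $X$, and it is $R_j\frac{z+j}zh(-z-j)=h$ in $X^\dagger$. So $(X+X^\dagger)/2\in\I_j$ proves the claim.

\emph{Step 3: the count.} The space $\Pc\cap\I_r$ is the kernel of the natural map $\Pc\to\R_r/\I_r$. Filter both sides by the order. By Step 2, the map induced on the $j$-th quotient sends $\eta_j$ to its class modulo the functions of degree at most $(\nu-2)j+1-\deg Q_j$. Multiply $\eta_j$ by the polynomial with simple zeros at its allowed poles, and use the variable $2z+j$. By \eqref{par}, \eqref{eta} and \eqref{npoles}, we obtain the natural map from the polynomials of parity $(-1)^{D_j}$ to the rational functions of that parity modulo those of degree at most $D_j$, where
$$
D_0=2\gamma_0+1,\qquad D_j=2\gamma_j-\Delta_j\quad(j\ge1).
$$
Its index (the dimension of the kernel minus that of the cokernel) is $\lfloor D_j/2\rfloor+1$, whatever the sign of $D_j$. The index is additive along a finite filtration, so
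$$
\dim(\Pc\cap\I_r)\ge r+1+\sum_{j=0}^r\gamma_j-\sum_{j=1}^r\lceil\Delta_j/2\rceil .
$$
Together with \eqref{codim}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lzeros}]
We first prove a similar statement for Charlier polynomials, and then let $\Omega$ degenerate into three Charlier determinants.

\emph{Step 1: Charlier determinants.} Define $C_f(x;\theta)$ by $\sum_fC_f(x;\theta)t^f=(1+t)^xe^{\theta t}$. For a finite set $F=\{f_1<\dots<f_m\}\subset\NN$ let
$$
\Psi_F(x;\theta)=\det\big(C_f(x+j;\theta)\big)_{f\in F,\ 0\le j<m}.
$$
Let $\mathsf D$ be the Young diagram with row lengths $f_i-i+1$, which has $|\mathsf D|=\sum f_i-\binom m2$ cells. We claim that for small $\theta\ne0$ the polynomial $\Psi_F$ has $|\mathsf D|$ distinct zeros, none of them an integer and no two of them differing by $1$.

Since $C_f(x+1)-C_f(x)=C_{f-1}(x)$, column operations turn $\pm\Psi_F$ into the Jacobi--Trudi determinant of $\mathsf D$. We use the expansion of a Schur function in two sets of variables, the hook content formula, and the fact that the exponential specialization of a skew Schur function is positive (\cite{Mac}, I.3 and I.5). They give
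$$
\pm\Psi_F=\sum_{\mathsf E\subset\mathsf D}A_{\mathsf E}\,\theta^{|\mathsf D|-|\mathsf E|}\prod_{(i,j)\in\mathsf E}(x-j+i),\qquad A_{\mathsf E}>0,
$$
the sum being over the Young subdiagrams. In particular $\deg_x\Psi_F=|\mathsf D|$.

Fix a diagonal $j-i=c$ of $\mathsf D$, and let $H_1>\dots>H_e$ be the hook lengths of its cells. Among the subdiagrams with exactly $l$ cells on this diagonal there is a unique largest one. It is obtained by removing the last $e-l$ of those hooks. So the Newton polygon of $\Psi_F$ in the variables $(x-c,\theta)$ has the vertices $(l,H_{l+1}+\dots+H_e)$, $0\le l\le e$. Hence each cell $(i,j)$, with hook length $H$, gives a zero
$$
x=j-i+A\,\theta^{H}(1+o(1)),\qquad A\ne0,\quad\theta\to0 .
$$
Given two cells on the same or on adjacent diagonals, one lies weakly below and weakly to the right of the other, so their hook lengths differ. The claim follows.

\emph{Step 2: the degeneration.} Fix a small rational $\theta\ne0$ and define $\ba$ by
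$$
b_1=t^2/\theta,\qquad b_2=t,\qquad b_3=2t,
$$
where $t$ is large and transcendental. As $2a_i=b_l+b_m-b_i$, this $\ba$ is generic. Put
$$
(n_1,n_2,n_3)=(0,-2t,-t),\qquad(\theta_1,\theta_2,\theta_3)=(-2\theta,2\theta,-\theta).
$$
We use the transformation (\cite{AAR}, Section 3.3)
$$
{}_3F_2(-f,a,b;d,e;1)=\frac{(e-a)_f}{(e)_f}\,{}_3F_2(-f,a,d-b;d,1+a-e-f;1).
$$
It shows that $Y_{2,f}(n_2-x)$ is proportional to ${}_3F_2(-f,2a_2+f,-x;b_3,1+b_3-b_2;1)$, and similarly with the indices $2$ and $3$ exchanged. Let $t\to\infty$ term by term. After multiplication by constants,
$$
Y_{i,f}(n_i+x)\longrightarrow C_f(\pm x;\theta_i),
$$
with the sign $+$ for $i=1$ and $-$ for $i=2,3$.

For $l\ne i$, the span of the polynomials $Y_{i,f}(n_l+x)$, $f\in F_i$, has a basis converging to $1,x,\dots,x^{k_i-1}$. Indeed, put $D=n_l-n_i$. Suitable multiples of $Y_{i,f}(n_l+DX)$ tend to $(1+X)^f$. The matrix with entries $\binom fm$, $f\in F_i$, $0\le m<k_i$, is invertible. So there is a basis of the form $X^m+O(X^{k_i})$, $0\le m<k_i$, with bounded coefficients. It is enough to put $X=x/D$ and multiply by $D^m$.

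Fix $l$, and make these changes of basis in the three blocks of rows of $\Omega(n_l+x)$. The denominators $(x+n_l+b_i)_j$ in column $j$ behave as follows:
$$
\begin{array}{c|ccc}
 &i=1&i=2&i=3\\ \hline
l=1&(t^2/\theta)^j&t^j&(2t)^j\\
l=2&(t^2/\theta)^j&(-t)^j&(x)_j\\
l=3&(t^2/\theta)^j&(x)_j&t^j
\end{array}
$$
Group together the rows with the same power of $t$, and expand by Laplace's rule. A single term dominates: it assigns consecutive columns to the groups, in increasing order of that power. After normalization, the minor of block $l$ tends to $\Psi_{F_l}(\pm x+e;\theta_l)$ for some integer $e$. Each other minor tends to a determinant, over consecutive values of $j$, of one of three kinds. Its rows are the $(x+j)^m$, or the $(x+j)^m/(x)_j$, or (for $l=1$) the $(x+j)^m$ together with the $2^{-j}(x+j)^m$. These are ordinary or confluent Vandermonde determinants, up to column factors, and have neither zeros nor poles outside $\ZZ$.

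Thus a multiple of $\Omega(n_l+x)$ converges, locally uniformly in $\CC\setminus\ZZ$, to $\Psi_{F_l}(\pm x+e;\theta_l)$ times a function without zeros. By Step 1 and Hurwitz's theorem, for large $t$ the function $\Omega$ has $\sum_{f\in F_l}f-\binom{k_l}2$ distinct zeros $n_0$ at bounded distance from $n_l$, with $\Omega(n_0\pm1)\ne0$. Each $n_0+b_i$ tends to infinity or to a noninteger limit. The three groups of zeros are far apart, and together they contain $g$ zeros.
\end{proof}

\end{document}
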